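# Nonlinear rigidity of incompatible fields from the conformal part of the dislocation density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, and let $F:\Omega\to \mathrm{GL}^+(3)$ be a matrix field with polar rotation $R_F$. We consider the mean inner distortion and the conformally invariant dislocation energy,
$$\mathcal E(F)=\int_\Omega\big(3^{-3/2}|F^{-1}|^3\det F-1\big)dx,\qquad \mathcal D(F)=\int_\Omega\Big|\operatorname{dev}\operatorname{sym}\frac{(\operatorname{Curl}F)F^T}{\det F}\Big|^3\det F\,dx .$$
Under the boundary condition $F\times\nu=I\times\nu$ we prove
$$\|R_F-I\|_{L^2}^2\le C\big(\mathcal E(F)+\mathcal D(F)^{2/3}\big).$$
Without boundary conditions we prove
$$\min_{T\in\mathcal T}\|R_F-T\|_{L^2}^2\le C\big(\mathcal E(F)+\mathcal D(F)^{2/3}\big)^{1/2},$$
where $\mathcal T$ is an explicit seven-dimensional family of rotation fields. The square root and both exponents $3$ are optimal. No smallness and no pointwise bounds on $F$ or $F^{-1}$ are assumed. These estimates are the frame-indifferent, finite-strain counterpart of the Korn inequality of Lewintan, Müller and Neff.

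The proof recovers the four uncontrolled components of $\operatorname{Curl}F$, after a conformal change, from the scalar curvature of $F^TF$ and the Gauss–Bonnet theorem on the level sets of a $3$-harmonic function.

## 1 Introduction

### 1.1 Overview

Lewintan, Müller and Neff [15] discovered that in three dimensions five of the nine components of $\operatorname{Curl}P$ suffice in Korn's inequality for incompatible fields:
$$\|P\|_{L^p}\le c\,\big(\|\operatorname{sym}P\|_{L^p}+\|\operatorname{dev}\operatorname{sym}\operatorname{Curl}P\|_{L^r}\big).\tag{1.1}$$
This holds for $1<p<\infty$ and suitable $r$, either under tangential boundary conditions or modulo a ten-dimensional kernel. We show that the phenomenon persists at finite strains and rotations.

Call $F:\Omega\to\mathrm{GL}^+(3)$ *admissible* if it is continuous and $\operatorname{Curl}F\in L^3_{\rm loc}$. Set
$$\alpha(F)=\frac{(\operatorname{Curl}F)F^T}{\det F},\qquad S(F)=\operatorname{dev}\operatorname{sym}\alpha(F),\qquad K_I(F)=3^{-3/2}|F^{-1}|^3\det F .$$
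Up to transposition, $\alpha$ is the geometric dislocation tensor of Cermelli and Gurtin [3]. The inner distortion satisfies $K_I\ge1$, with equality exactly on conformal matrices. We write $R_F=F(F^TF)^{-1/2}$ and
$$\mathcal E(F;U)=\int_U(K_I(F)-1)\,dx,\qquad\mathcal D(F;U)=\int_U|S(F)|^3\det F\,dx,$$
and we omit $U$ when $U=\Omega$. Both energies are unchanged by $F\mapsto\zeta QF$, where $Q\in \mathrm{SO}(3)$ is constant and $\zeta>0$ is a smooth function. The energy $\mathcal D$ is also invariant under changes of reference configuration $F\mapsto(F\circ y)Dy$.

### 1.2 Korn inequalities and geometric rigidity

The linear theory of incompatible fields goes back to [8, 19]. It now covers general differential operators and limiting exponents [10, 11].

The nonlinear version of Korn's inequality for gradients is the rigidity estimate of Friesecke, James and Müller [7]. Its conformal analogues are due to Reshetnyak [21] and to Faraco and Zhong [6]. For incompatible fields, rigidity was proved by Müller, Scardia and Zeppieri [17], by Lauteri and Luckhaus [14], and by Conti and Garroni [5]; see also the survey in [4]. These nonlinear estimates all require the full Curl, as does the pointwise inequality $|\nabla R|\le c|\operatorname{Curl}R|$ for rotation fields [18].

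A nonlinear version of (1.1) does not follow by perturbation, even for $F=I+P$ with $P$ uniformly small. Indeed,
$$S(F)=\operatorname{dev}\operatorname{sym}\operatorname{Curl}P+O(|P||\operatorname{Curl}P|),$$
and the remainder contains the components of $\operatorname{Curl}P$ about which nothing is known. They cannot be bounded at all, since $F=\zeta I$ has zero energy for every $\zeta>0$.

### 1.3 Rigidity with conformally invariant dislocation energy

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $F\in C(\overline\Omega;\mathrm{GL}^+(3))$ satisfy $\operatorname{Curl}F\in L^3(\Omega)$ and $F\times\nu=I\times\nu$ on $\partial\Omega$. Then*
$$\int_\Omega|R_F-I|^2dx\le C\big(\mathcal E(F)+(\operatorname{diam}\Omega)^3\,\mathcal D(F)^{2/3}\big).$$

Identify $\mathbb R^3$ with the imaginary quaternions. For $\psi(x)=\psi_0+\psi_1x$ with $(\psi_0,\psi_1)\in\mathbb H^2\setminus\{0\}$, let
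$$T_\psi(x)v=\psi(x)\,v\,\psi(x)^{-1}.$$
Let $\mathcal T\cong\mathbb{RP}^7$ be the set of these rotation fields. It contains the constants, the field $2x\otimes x/|x|^2-I$, and the Hopf frames of $\mathbb S^3$ in stereographic coordinates.

**Theorem 1.2.** *For every bounded Lipschitz domain $\Omega\subset\mathbb R^3$ there is $C=C(\Omega)$ such that all admissible $F$ satisfy*
$$\min_{T\in\mathcal T}\int_\Omega|R_F-T|^2dx\le C\big(\mathcal E(F)+\mathcal D(F)^{2/3}\big)^{1/2}.$$

**Corollary 1.3.** *Suppose that the boundary condition in Theorem 1.1 holds only on a non-empty, relatively open part of $\partial\Omega$. Then the estimate of Theorem 1.2 holds with $T=I$, with a constant that also depends on this part.*

**Theorem 1.4.** *Write $\hat F=(\det F)^{-1/3}F$.*

(a) *The exponent $1/2$ in Theorem 1.2 cannot be increased, even for smooth rotation fields.*

(b) *Let $1\le r<3$. There are smooth fields $F_k$, equal to $I$ near $\partial\Omega$, with $\mathcal E(F_k)\to0$ and $\|S(\hat F_k)\|_{L^r}\to0$, while $R_{F_k}$ stays at positive $L^2$-distance from $\mathcal T$.*

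(c) *The same holds with these two conditions replaced by $\int_\Omega(|\hat F_k^{-1}|^r-3^{r/2})\,dx\to0$ and $\mathcal D(F_k)\to0$.*

The nonlinear problem thus differs from the linear one. Three of the ten directions in the kernel of (1.1) are obstructed at second order, and this causes the square root. We do not decide whether the rate in Corollary 1.3 is optimal.

### 1.4 Proof ideas

The rows of $F$ form an orthonormal coframe of the metric $F^TF$. In the formula for its scalar curvature, $|S|^2$ appears with a negative sign and the squares of the other four components of $\alpha$ appear with a positive sign. An upper bound for averages of the scalar curvature therefore controls the missing components.

Such a bound holds for topological reasons after multiplying $F$ by the length of the gradient of a $3$-harmonic function. The exponents then fit together exactly, so that integrability of $K_I$ puts the Curl of the rescaled field into $L^1$. This gives Theorem 1.1. Theorem 1.2 needs in addition a local form of the bound and a blow-up argument carried to second order.

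Several ingredients come from geometry.

- The splitting of scalar curvature in an orthonormal frame underlies Nester's proof of positive energy [20].
- Level sets of $p$-harmonic functions were used for the same purpose by Jezierski and Kijowski [13].
- We use Stern's level set inequality [23] and the regularization employed in [1].
- Mazurowski and Yao [16] apply such methods to metrics that converge only uniformly or in measure.

The new step is to use the curvature bound to estimate the dislocation density of a given frame, with constants that depend only on its mean distortion.

### 1.5 Motivation

In finite gradient plasticity $F$ is the plastic distortion. The hardening energy sees only $F^TF$, and the defect energy is a function of $\alpha(F)$ [3]. Suppose that
$$W(F)\ge c\big(\operatorname{dist}^2(F,\mathrm{SO}(3))+K_I(F)-1\big).$$
Since $|F-R_F|=\operatorname{dist}(F,\mathrm{SO}(3))$, Theorem 1.1 gives
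$$\int_\Omega|F-I|^2dx\le C\Big(\int_\Omega W(F)\,dx+\mathcal D(F)^{2/3}\Big).$$
The formal linearization of this inequality is (1.1) with $p=2$ and $r=3$.

For rotation fields, $S$ is the conformal curvature measure of Cosserat theory. In geometry, frames with $S=0$ and $\operatorname{tr}\alpha\neq0$ are the taut contact spheres of [9].

## 2 Notations and technical preliminaries

We use the Frobenius norm and write $\operatorname{Anti}(a)b=a\times b$. Curl and Div act on rows. The ball $tB$ is concentric with $B$ and has $t$ times its radius. Constants are absolute unless indicated.

If $\det F=1$, we put $G=F^{-T}$ and $z=|G-R_F|$, so that $F=\operatorname{cof}G$. Then
$$z^2+z^3\le C(K_I(F)-1),\qquad|F-R_F|\le C(z+z^2).\tag{2.1}$$
The first inequality holds because $V\mapsto|V|^2$ is proper on positive definite matrices of determinant one, with a unique and non-degenerate minimum at $I$.

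### 2.1 Frames and scalar curvature

Decompose every matrix as
$$M=\operatorname{dev}\operatorname{sym}M+\lambda(M)I-\operatorname{Anti}w(M),$$
and let $\mathcal Q(M)=\frac32\lambda(M)^2+2|w(M)|^2$. For $M=\alpha(F)$ we simply write $S,\lambda,w$. For smooth $F$ and $\zeta>0$, the product rule gives
$$\alpha(\zeta F)=\zeta^{-1}\big(S+\lambda I-\operatorname{Anti}(w+F^{-T}\nabla\log\zeta)\big).\tag{2.2}$$

The forms $\vartheta^a=F_{ai}\,dx^i$ are orthonormal for $g=F^TF$ and satisfy $d\vartheta^a=\alpha_{ab}*\vartheta^b$. We identify $w$ with the form $w_a\vartheta^a$. The frame components of a differential $df$ are $F^{-T}\nabla f$.

**Lemma 2.1.** $\operatorname{Scal}_g=\mathcal Q(\alpha)-|S|^2-4\operatorname{div}_gw$.

*Proof.* Write the structure equation as $d\vartheta^a=-\epsilon_{abc}\,\omega^b\wedge\vartheta^c$, with $\omega^a=N_{ab}\vartheta^b$. Then $\alpha=N^T-(\operatorname{tr}N)I$, so $N=S-\frac12\lambda I+\operatorname{Anti}w$ and $\omega^a\wedge\vartheta^a=2*w$. Hence
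$$\operatorname{Scal}_g\,\mathrm{vol}_g=-2\big(d\omega^a+\tfrac12\epsilon_{abc}\,\omega^b\wedge\omega^c\big)\wedge\vartheta^a=-2\,d(\omega^a\wedge\vartheta^a)+\big((\operatorname{tr}N)^2-\operatorname{tr}N^2\big)\mathrm{vol}_g .$$
Inserting $N$ gives the claim. ∎

### 2.2 The fields of zero energy

For a smooth rotation field define $\Gamma$ by $R^T\partial_iR=\operatorname{Anti}(\Gamma e_i)$. Nye's formula reads $R^T\operatorname{Curl}R=(\operatorname{tr}\Gamma)I-\Gamma^T$. Consequently $S(R)=-R(\operatorname{dev}\operatorname{sym}\Gamma)R^T$.

The family $\mathcal T$ is invariant under translations, dilations and left multiplication by constant rotations. We identify $\psi$ with $(\psi_0,\psi_1)$.

**Lemma 2.2.**

(a) *Each $T\in\mathcal T$ satisfies $S(T)=0$ and $|\nabla T|\le C/|x-x_0|$ away from some point $x_0$.*

(b) *Let $U$ be bounded, open and non-empty, and let $1\le s<3$. For unit vectors $\psi,\psi'\in\mathbb H^2$, the norm $\|T_\psi-T_{\psi'}\|_{L^s(U)}$ is comparable to $\min|\psi\pm\psi'|$. The constants depend only on $U$ and $s$.*

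(c) *Let $T=T_\psi$ and $R_t=T\exp(t\operatorname{Anti}a)$ with $a$ smooth. Where $\psi\ne0$,*
$$\frac{d}{dt}\Big|_{t=0}\operatorname{dev}\operatorname{sym}(R_t^T\operatorname{Curl}R_t)=-|\psi|^{-2}\operatorname{dev}\operatorname{sym}D(|\psi|^2a).$$

*Proof.* (a) We have $\Gamma e_i=2\operatorname{Im}(\psi^{-1}\psi_1e_i)$ and $\partial_i\log|\psi|=\operatorname{Re}(\psi^{-1}\psi_1e_i)$. Thus $\Gamma=\mu I+\operatorname{Anti}b$ with a scalar $\mu$ and $b=-\nabla\log|\psi|^2$. If $\psi_1\ne0$, then $|\psi(x)|\ge|\psi_1||x-x_0|$ with $x_0=-\operatorname{Im}(\psi_1^{-1}\psi_0)$. This gives the gradient bound.

(b) The upper bound follows from $|T_\psi-T_{\psi'}|\le C|\psi\pm\psi'|/|\psi|$, because $1/|\psi|$ is bounded in $L^s(U)$ uniformly in $\psi$.

For the lower bound we use
$$|T_\psi-T_{\psi'}|=2\sqrt2\,\frac{|\operatorname{Im}(\bar\psi\psi')|}{|\psi||\psi'|}.$$
The linear map $\psi'\mapsto\operatorname{Im}(\bar\psi\psi')|_U$ has kernel $\mathbb R\psi$. Indeed, if $\psi'=f\psi$ with real $f$, then $\partial_if=\psi^{-1}(\psi_1'-f\psi_1)e_i$ is real for $i=1,2,3$, which forces $\nabla f=0$. Compactness of the unit sphere gives the lower bound.

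(c) The variation of $\Gamma e_i$ is $\partial_ia+\Gamma e_i\times a$. So the variation of $\Gamma$ is
$$Da-b\otimes a+(a\cdot b)I-\mu\operatorname{Anti}a,$$
and (c) follows from Nye's formula. ∎

By (b), $\mathcal T$ is compact in $L^2(U)$, and two of its elements that agree on an open set coincide. Also, an element that is $L^2$-close to a constant on a ball is comparably close to it in $C^k$ on any fixed larger ball.

### 2.3 A second-order obstruction

The solutions of $\operatorname{dev}\operatorname{sym}Da=0$ on a ball are the conformal Killing fields (see [15, 21])
$$a=\operatorname{Im}(q_0+q_1x)+a_d,\qquad a_d=(d\cdot x)x-\tfrac12|x|^2d,\qquad q_0,q_1\in\mathbb H,\ d\in\mathbb R^3.\tag{2.3}$$
The tangent space of $\mathcal T$ at $I$ consists of the fields $\operatorname{Anti}a$ with $d=0$.

**Lemma 2.3.** *Let $A=\operatorname{Anti}a$ with $a$ as in (2.3), and let $B$ be a ball centred at $0$. Suppose that*
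$$\int\tfrac12\operatorname{Curl}\Phi:A^2+A\Phi:\operatorname{Curl}A\;dx=0$$
*for all symmetric, trace-free $\Phi\in C_c^\infty(B)$ with $\operatorname{Div}\Phi=0$. Then $d=0$.*

*Proof.* Write $Da=\mu I+\operatorname{Anti}b$ with $b=\frac12\operatorname{curl}a$. We use
$$A^2=a\otimes a-|a|^2I,\qquad \operatorname{Curl}(a\otimes a)=(Da)A+2a\otimes b,\qquad \operatorname{Curl}A=2\mu I+\operatorname{Anti}b .$$
They give $\Phi:\operatorname{Curl}(A^2)=3\Phi:a\otimes b$ and $A\Phi:\operatorname{Curl}A=-\Phi:a\otimes b$. The hypothesis therefore says that $\int\Phi:a\otimes b=0$.

Replacing $\Phi$ by $\Phi(\cdot/t)$, $0<t\le1$, separates the homogeneous parts of the polynomial $a\otimes b$. The cubic part gives $\int\Phi:a_d\otimes k=0$, where $k=d\times x=\frac12\operatorname{curl}a_d$.

Suppose that $d\ne0$. Take a non-zero $f\ge0$ in $C_c^\infty(B\setminus\mathbb Rd)$ that is invariant under rotations about $d$. Set
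$$Y=|k|^{-2}\operatorname{curl}(fk),\qquad\Phi=k\otimes Y+Y\otimes k .$$
The field $Y$ is axisymmetric and orthogonal to $k$. Hence $\operatorname{tr}\Phi=0$ and $\operatorname{Div}\Phi=|k|^{-2}\operatorname{div}(|k|^2Y)\,k=0$. But
$$\int\Phi:a_d\otimes k=\int\operatorname{curl}(fk)\cdot a_d=2\int f|k|^2>0,$$
which is a contradiction. ∎

### 2.4 Rigidity with integrable errors

We use two results from [7, Theorem 3.1 and Proposition A.1] on a ball $B$.

- For $y\in W^{1,2}(B;\mathbb R^3)$ there is $Q\in \mathrm{SO}(3)$ with $\|Dy-Q\|_{L^2}\le C\|\operatorname{dist}(Dy,\mathrm{SO}(3))\|_{L^2}$.
- For $y\in W^{1,1}(B;\mathbb R^3)$ there is $\tilde y$ with $|D\tilde y|\le C$ and $|\{y\ne\tilde y\}|\le C\int_{\{|Dy|>4\}}|Dy|$.

**Lemma 2.4.** *Let $B$ have radius $r$, and let $R:B\to\mathrm{SO}(3)$ be measurable. Suppose that $\operatorname{Curl}(R+E)=\mathsf m+E'$ with $E,E'\in L^1$ and $\mathsf m\in L^2$. Then*
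$$\min_{Q\in\mathrm{SO}(3)}\int_B|R-Q|^2\le C\int_B\big(\min\{|E|,|E|^2\}+r^2|\mathsf m|^2+r|E'|\big).$$

*Proof.* Scale to $r=1$. The homotopy operator $\mathcal I$ of [12] has a kernel bounded by $C|x-x'|^{-2}$, so it is bounded on $L^1$ and on $L^2$. It gives $R+E=Dy+\mathcal I(\mathsf m+E')$. Thus $Dy=R+f$, where $\int\min\{|f|,|f|^2\}$ is bounded by the right-hand side.

On $\{|Dy|>4\}$ we have $|f|>2$ and $|Dy|\le2|f|$. Hence the truncation satisfies $\int|D\tilde y-R|^2\le C\int\min\{|f|,|f|^2\}$. Now apply the rigidity estimate to $\tilde y$. ∎

Suppose the hypotheses hold on an open set $U$, and let $U'\Subset U$. Covering $U'$ by balls of radius comparable to $|h|$ gives, for small $h\in\mathbb R^3$,
$$\int_{U'}|R(x+h)-R(x)|^2dx\le C\int_U\big(|E|+|E'|+|h|^2|\mathsf m|^2\big).\tag{2.4}$$

## 3 Control of the full Curl in a conformal gauge

### 3.1 The gauge

We work in two settings.

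- **Torus.** Here $U=\mathbb R^3/\mathbb Z^3$ and $u_0=x_1$.
- **Ring.** Here $U=\{\frac19<|x-x_*|<\frac23\}\subset B_1$ with $|x_*|=\frac13$. We set $u_0=\log|x-x_*|$ and $J=u_0(U)$.

In both cases $|\nabla u_0|$ is bounded above and below, and $X=|\nabla u_0|\nabla u_0$ is divergence-free.

Let $F$ be smooth on $\overline U$ with $\det F=1$, and let $R=R_F$. Let $0<\varepsilon\le1$ satisfy $\mathcal E(F;U)+\mathcal D(F;U)^{2/3}\le\varepsilon^2$. For $\delta>0$, let $u$ minimize $\int_U\rho^3dx$, where
$$\xi=G\nabla u,\qquad\rho=(|\xi|^2+\delta^2)^{1/2}.$$
We require $u-u_0$ to be periodic on the torus and to vanish on the boundary of the ring.

The Euler–Lagrange equation $\operatorname{div}(\rho\,G^T\xi)=0$ is a non-degenerate quasilinear elliptic equation. By standard theory, $u$ is smooth up to the boundary and obeys the strong maximum principle. On the ring it therefore takes values in $J$.

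In this section $o(1)$ refers to $\delta\to0$ with $F$ fixed. We always take $\delta$ so small that these errors are at most $\varepsilon^2$.

Put $Z=|G-R|+|\xi-R\nabla u_0|+\delta$. On the ring, add $|u-u_0|$ to $Z$.

**Lemma 3.1.** $\int_U(Z^2+Z^3)\le C\varepsilon^2$.

*Proof.* Let $y=R\nabla u_0$, $\xi_0=G\nabla u_0$ and $z'=|\xi-y|$. The Taylor remainder $|y'|^3-|y|^3-3|y|y\cdot(y'-y)$ is comparable to $|y'-y|^2+|y'-y|^3$. We use this for $y'=\xi$ and $y'=\xi_0$. Minimality gives $\int|\xi|^3\le\int|\xi_0|^3+o(1)$, and so
$$c\int(z'^2+z'^3)\le C\int(z^2+z^3)-3\int RX\cdot(\xi-\xi_0)+o(1).$$
Now $\int FX\cdot(\xi-\xi_0)=\int X\cdot\nabla(u-u_0)=0$. By (2.1), the last integral is therefore at most $C\int(z+z^2)(z+z')$ in modulus. Young's inequality gives $\int(z'^2+z'^3)\le C\varepsilon^2$.

Since $\nabla u=F^T\xi$, we have $|\nabla(u-u_0)|\le C\big((z+z')+(z+z')^3\big)$. The first term is $O(\varepsilon)$ in $L^2$, and the second is $O(\varepsilon^2)$ in $L^1$. On the ring, $|u-u_0|$ is bounded by a Riesz potential of its gradient, so it has a majorant of the same form. It is also uniformly bounded. Hence $\int|u-u_0|^2\le C\varepsilon^2$. ∎

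We call $u_0,\ |\nabla u_0|,\ R\nabla u_0,\ R,\ R$ the *model values* of $u,\ \rho,\ \xi,\ G,\ F$. We shall use the following two rules.

**(R1)** A product of at most three factors from $\rho,\xi,G$ differs from its model value by at most $C(Z+Z^3)$. Here $F$ counts as two factors. The difference is $O(\varepsilon)$ in $L^1$.

**(R2)** The products $\rho^{1/2}\xi$ and $\rho^{1/2}G$ differ from their model values by at most $C(Z+Z^{3/2})$. The difference is $O(\varepsilon)$ in $L^2$.

On the ring, both rules allow a further factor that is a fixed smooth function of $u$. Hölder's inequality also gives
$$\int_U\rho|S|^2\le\|\rho\|_{L^3}\|S\|_{L^3}^2\le C\varepsilon^2.\tag{3.1}$$

### 3.2 The Gauss–Bonnet estimate

**Proposition 3.2.** *On the torus let $\phi=1$ and $\mathfrak e=0$. On the ring let $\phi(t)=e^t\chi(t)^2$ with $\chi\in C_c^\infty(J)$, and let $\mathfrak e=2$. With $v=w+G\nabla\log\rho$,*
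$$\int_U\phi(u)\rho\big(\tfrac32\lambda^2+2|v|^2-|S|^2\big)+4\phi'(u)\rho\,\xi\cdot v\;dx\le4\pi\mathfrak e\int\phi\,dt+o(1).$$

*Proof.* **Step 1: regular level sets have Euler characteristic at most $\mathfrak e$.** On the torus we regard $u$ as circle-valued. A spherical component of a level set would lift to $\mathbb R^3$, where it would bound a region on which $u$ is constant by the maximum principle. This is impossible for a regular value.

On the ring, the same argument shows that every component encloses the inner ball. Two components would be nested, with $u$ constant between them. So the level set is connected.

**Step 2: Stern's inequality.** In this step all metric quantities refer to $\tilde g=\rho^2F^TF$, whose volume element is $\rho^3dx$. The function $u$ is harmonic for $\tilde g$, and $h:=|du|=|\xi|/\rho<1$.

Let $h_s=(h^2+s)^{1/2}$. Bochner's formula gives $\Delta h_s\ge-C_{F,\delta}\,h$. On regular level sets, whose Gauss curvature we denote by $K$, it combines with the Gauss equation to give [23, Section 2]
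$$2h_s\Delta h_s\ge|\nabla^2u|^2+h^2(\operatorname{Scal}-2K).$$

We integrate $\Delta h_s$ against $\phi(u)$, noting that $\Delta\phi(u)=\phi''(u)h^2$. We use the first bound over an open neighbourhood of the critical values, and the second bound elsewhere. Then we let $s\to0$ and apply the coarea formula and the Gauss–Bonnet theorem. Finally we shrink the neighbourhood, using Sard's theorem. Since $|\nabla h|\le|\nabla^2u|$, we obtain
$$\int\phi(u)\Big(\frac{|\nabla h|^2}{h}+h\operatorname{Scal}\Big)\le4\pi\mathfrak e\int\phi\,dt+2\int\phi''(u)h^3.\tag{3.2}$$
The quotient is read as zero where $h=0$.

Put $\sigma=1-h^2=\delta^2/\rho^2$. We have $\int\phi''(u)h^2=\int\Delta\phi(u)=0$ and $|h^3-h^2|\le\sigma$. Hence the last term of (3.2) is $O(\delta^2\int\rho\,dx)=o(1)$.

**Step 3: the cross term.** Apply Lemma 2.1 and (2.2) to $\rho F$, and integrate the divergence term by parts. The left-hand side of (3.2) becomes
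$$\int_U\phi(u)\rho\big(h(\tfrac32\lambda^2-|S|^2)+Y\big)+4\phi'(u)|\xi|\,\xi\cdot v\;dx,$$
where
$$Y=2h|v|^2+4v\cdot G\nabla h+\frac{|G\nabla h|^2}{h}.$$
Let $l=v-w=G\nabla\log\rho$. Where $h>0$, differentiating $\sigma$ gives $G\nabla h=\sigma l/h$. Using $1-h\le\sigma$ and $2|v|^2\le3|l|^2+6|w|^2$, we find
$$Y-2|v|^2\ge\sigma\Big(\frac{|l|^2}{h^3}-\frac4h|w||l|-6|w|^2\Big)\ge-10\sigma|w|^2 .$$
The final bound also holds almost everywhere on $\{h=0\}$, where $l=0$ and $\sigma=1$.

Now $\rho\sigma\le\delta$ and $\rho(1-h)\le\delta$, while $w$ and $\lambda$ do not depend on $\delta$. This proves the assertion with $|\xi|$ in place of $\rho$ in the term containing $\phi'$.

Since $|\phi'|\le C\phi^{1/2}$, Young's inequality and (3.1) show that $\int\phi(u)\rho|v|^2$ is bounded independently of $\delta$. Replacing $|\xi|$ by $\rho$ in that term therefore costs $O(\delta)$. ∎

### 3.3 A Caccioppoli inequality

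From now on $\theta=1/24$. Then $B_{2\theta}\subset\{\frac14\le|x-x_*|\le\frac12\}$.

**Proposition 3.3.** *Let $F$ be smooth on $\overline{B_1}$, with $\mathcal E(F;B_1)+\mathcal D(F;B_1)^{2/3}\le\varepsilon^2$ and $0<\varepsilon\le1$. Let $T\in\mathcal T$ satisfy $\|\nabla T\|_{C^1(B_1)}\le1$. Put $R=R_F$ and $\eta=\|R-T\|_{L^2(B_1)}$. Then there are fields $E,E',\mathsf m$ on $B_{2\theta}$ such that*
$$\operatorname{Curl}(R+E)=\mathsf m+E',$$
$$\|E\|_{L^1}+\|E'\|_{L^1}+\|\operatorname{dev}\operatorname{sym}(R^T\mathsf m)\|_{L^2}\le C\varepsilon,\qquad\|\mathsf m-\operatorname{Curl}T\|_{L^2}^2\le C(\varepsilon+\eta^2).$$

*Proof.* We may assume $\det F=1$. We work on the ring.

**Step 1: a gauge close to one.** Let $\zeta=e^u\rho$, whose model value is $1$. Set
$$v'=v+\xi=w+G\nabla\log\zeta,\qquad\mathsf a=\zeta^{1/2}(S+\lambda I-\operatorname{Anti}v').$$
By (2.2), $\operatorname{Curl}(\zeta F)=\mathsf a\,\zeta^{1/2}G$.

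The flux $\mathcal F$ of $\rho\,G^T\xi$ through a level set does not depend on the level. The coarea formula therefore gives $\int f(u)\rho|\xi|^2dx=\mathcal F\int_Jf\,dt$. Taking $f=1$ and using (R1), we get $\mathcal F=4\pi+O(\varepsilon)$.

Substitute $v=v'-\xi$ in Proposition 3.2. The terms containing $|\xi|^2$ contribute $\mathcal F\int(2\phi-4\phi')\,dt=2\mathcal F\int\phi\,dt$. This cancels the right-hand side $8\pi\int\phi\,dt$ up to $O(\varepsilon)$. With (3.1), each fixed $\chi$ satisfies
$$\int_U\chi(u)^2\mathcal Q(\mathsf a)+4(\chi^2)'(u)\,\zeta^{1/2}\xi\cdot w(\mathsf a)\;dx\le C\varepsilon.\tag{3.3}$$

Fix $\chi,\chi_1\in C_c^\infty(J;[0,1])$ such that $\chi=1$ on $[\log\frac14,\log\frac12]$ and $\chi_1=1$ near $\operatorname{supp}\chi$. Put
$$\mathsf b=\chi_1(u)\mathsf a,\qquad\hat\chi=\chi(u),\qquad\varphi=\chi(u_0)^2 .$$
Apply (3.3) with $\chi_1$ and use Young's inequality. Together with (3.1) and Lemma 3.1, this gives
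$$\|\mathsf b\|_{L^2}\le C,\qquad\|\operatorname{dev}\operatorname{sym}\mathsf b\|_{L^2}+\|\hat\chi-\chi(u_0)\|_{L^2}\le C\varepsilon.\tag{3.4}$$
Now (3.3) with $\chi$ and rule (R2) yield
$$\int_U\hat\chi^2\mathcal Q(\mathsf b)+4w(\mathsf b)\cdot R\nabla\varphi\;dx\le C\varepsilon.\tag{3.5}$$

Let $E=\chi_1(u)\zeta F-R$. Then
$$\operatorname{Curl}(R+E)=\mathsf b\,\zeta^{1/2}G-\chi_1'(u)\zeta\operatorname{Anti}(\xi)G .$$
On a neighbourhood of $\operatorname{supp}\varphi$ where $\chi_1(u_0)=1$, the rules (R1) and (R2) give
$$\operatorname{Curl}(R+E)=\mathsf bR+E'',\qquad\|E\|_{L^1}+\|E''\|_{L^1}\le C\varepsilon.\tag{3.6}$$

**Step 2: comparison with $T$.** Let $\alpha_0=\alpha(T)$, and let $\mathcal Q(\cdot,\cdot)$ be the bilinear form of $\mathcal Q$. For matrix fields $P,M$ define
$$\Lambda(P,M)=\int_U\varphi\big(2\mathcal Q(MP^T,\alpha_0)-\mathcal Q(\alpha_0)\big)+4w(MP^T)\cdot P\nabla\varphi\;dx .$$
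By (3.4) and (3.5),
$$\int_U\hat\chi^2\mathcal Q(\mathsf b-\alpha_0)\le C\varepsilon-\Lambda(R,\mathsf bR).\tag{3.7}$$

A smooth rotation field $R'$ induces the Euclidean metric, so Lemma 2.1 gives
$$\Lambda(R',\operatorname{Curl}R')=\int_U\varphi\big(|S(R')|^2-\mathcal Q(\alpha(R')-\alpha_0)\big).$$
This functional and its first variation among rotation fields both vanish at $R'=T$.

The integrand of $\Lambda$ is polynomial in $P$ and affine in $M$, with coefficients bounded by $C\chi(u_0)$. Let $\Lambda_P,\Lambda_M$ be its partial derivatives at $(T,\operatorname{Curl}T)$, and let $\mathcal L=\Lambda_P+\operatorname{Curl}\Lambda_M$. The vanishing of the first variation means that $T^T\mathcal L$ is symmetric. Moreover,
$$\operatorname{sym}(T^TR-I)=-\tfrac12(R-T)^T(R-T).\tag{3.8}$$
Hence $|\mathcal L:(R-T)|\le C|R-T|^2$.

Expand $\Lambda(R,\mathsf bR)$ about $(T,\operatorname{Curl}T)$, and integrate the term with $\Lambda_M$ by parts using (3.6). The linear part equals $\int\mathcal L:(R-T)+O(\varepsilon)$. Since $|\mathsf bR-\operatorname{Curl}T|\le|\mathsf b-\alpha_0|+C|R-T|$, we obtain
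$$|\Lambda(R,\mathsf bR)|\le C(\varepsilon+\eta^2)+C\int_U\chi(u_0)|R-T||\mathsf b-\alpha_0| .$$
By (3.4), we may replace $\chi(u_0)$ by $\hat\chi$ at a cost of $C\varepsilon$.

We have $|M|^2\le|\operatorname{dev}\operatorname{sym}M|^2+2\mathcal Q(M)$ and $\operatorname{dev}\operatorname{sym}\alpha_0=0$. Thus (3.4), (3.7) and Young's inequality give
$$\|\hat\chi(\mathsf b-\alpha_0)\|_{L^2}^2\le C(\varepsilon+\eta^2).$$
Finally set $\mathsf m=\big(\alpha_0+\hat\chi(\mathsf b-\alpha_0)\big)R$. On $B_{2\theta}$ we have $\chi(u_0)=1$, so $\mathsf m-\mathsf bR$ is $O(\varepsilon)$ in $L^1$. All assertions now follow from (3.4) and (3.6). ∎

## 4 The rigidity estimates

### 4.1 Tangential boundary conditions

*Proof of Theorem 1.1.* Scale to $\operatorname{diam}\Omega=1/4$. Extend $F$ by $I$ to a unit cube containing $\Omega$ in its interior, and then periodically. By the boundary condition, the Curl of the extension lies in $L^3$.

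At each $x_0\in\partial\Omega$ the matrix $F(x_0)-I$ has rank at most one. The determinant is therefore affine, and hence positive, on the segment from $I$ to $F(x_0)$. It follows that fine mollifications of $F$ take values in a fixed compact subset of $\mathrm{GL}^+(3)$, and that their energies converge.

We may thus assume that $F$ is smooth and periodic and equals $I$ on half of the cube. By conformal invariance we may assume $\det F=1$. Since $R=R_F$ is bounded, it suffices to prove $\|R-I\|_{L^2}\le C\varepsilon$ whenever $\mathcal E+\mathcal D^{2/3}\le\varepsilon^2$ and $0<\varepsilon\le1$.

Let $\mathsf a=\rho^{1/2}(S+\lambda I-\operatorname{Anti}v)$. Proposition 3.2 on the torus and (3.1) give
$$\int|\mathsf a|^2\le3\int\rho|S|^2+o(1)\le C\varepsilon^2 .$$
Put $E=\rho F-R$. By (2.2),
$$\operatorname{Curl}(R+E)=\mathsf aR+E',\qquad E'=\mathsf a(\rho^{1/2}G-R).$$
Rule (R2) gives $\|E'\|_{L^1}\le C\varepsilon^2$. Rule (R1) gives $\min\{|E|,|E|^2\}\le C(Z^2+Z^3)$.

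Apply Lemma 2.4 on a ball containing the cube. It yields $Q\in\mathrm{SO}(3)$ with $\|R-Q\|_{L^2}\le C\varepsilon$. Since $R=I$ on half of the cube, $|Q-I|\le C\varepsilon$. ∎

### 4.2 Local estimates without boundary conditions

In this subsection $F$ is smooth on the closed balls considered, and $R=R_F$. Define the scale-invariant quantities
$$\operatorname{exc}(B)^2=\min_{T\in\mathcal T}\frac1{|B|}\int_B|R-T|^2,\qquad\operatorname{osc}(B)^2=\min_{Q\in\mathrm{SO}(3)}\frac1{|B|}\int_B|R-Q|^2,$$
$$\varepsilon(B)^2=\frac{\mathcal E(F;B)}{|B|}+\mathcal D(F;B)^{2/3}.$$
Then $\operatorname{exc}\le\operatorname{osc}\le C$. If $B(x,r)\subset B_1$, then $\varepsilon(B(x,r))\le r^{-3/2}\varepsilon(B_1)$.

For a connected open set $U\subset B_2$ and $0<s\le1$, we have the gluing estimate
$$\min_{T\in\mathcal T}\|R-T\|_{L^2(U)}\le C_s\sup_{x\in U}\operatorname{exc}(B(x,s)).\tag{4.1}$$
To see this, cover $U$ by at most $C_s$ balls $B(x_i,s/2)$ with $x_i\in U$. Their intersection graph is connected. The doubles of two intersecting balls share a ball of radius $s/2$, so Lemma 2.2(b) compares their optimal fields.

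**Lemma 4.1 (decay).** *For each $\kappa>0$ there are $\gamma>0$ and $C_\kappa$ such that $\operatorname{osc}(B)\le\gamma$ implies*
$$\operatorname{exc}(\theta B)\le\kappa\operatorname{exc}(B)+C_\kappa\,\varepsilon(B)^{1/2}.$$

*Proof.* Suppose not. Then there are fields $F_k$ on $B_1$ with $\operatorname{osc}(B_1)\to0$ that violate the estimate with $C_\kappa=k$. Let $T_k=T_{\psi_k}$ be optimal on $B_1$, and let $\eta_k=\|R_k-T_k\|_{L^2(B_1)}$. Then $0<\eta_k\to0$, and Proposition 3.3 can be applied with $\varepsilon_k=o(\eta_k^2)$.

After multiplying by constant rotations, we may assume $\psi_k\to1$ and $T_k\to I$ smoothly on $\overline{B_1}$. The fields from Proposition 3.3 then satisfy
$$\|\mathsf m_k-\operatorname{Curl}T_k\|_{L^2}\le C\eta_k .$$

*Compactness.* Let $V_k=T_k^TR_k$. Apply the product rule to $T_k^T(R_k-T_k+E_k)$. It shows that $\operatorname{Curl}(V_k+T_k^TE_k)$ is the sum of a field that is $O(\eta_k)$ in $L^2$ and a field that is $o(\eta_k^2)$ in $L^1$.

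By (2.4) and the Kolmogorov–Riesz criterion, a subsequence of $(V_k-I)/\eta_k$ converges strongly in $L^2(B_\theta)$. By (3.8) the limit is skew-symmetric; we call it $A=\operatorname{Anti}a$. Moreover,
$$(\mathsf m_k-\operatorname{Curl}T_k)/\eta_k\rightharpoonup\operatorname{Curl}A\quad\text{in }L^2(B_\theta).$$

*The limit equations.* Let $\Phi\in C_c^\infty(B_\theta)$ be symmetric and trace-free. Set
$$\Phi_k=|\psi_k|^2\Phi,\qquad\mathcal L_k=(\operatorname{Curl}T_k)\Phi_k+\operatorname{Curl}(T_k\Phi_k).$$
We know that $\int R_k\Phi_k:\mathsf m_k=O(\varepsilon_k)$ and $T_k\Phi_k:\operatorname{Curl}T_k=0$. Expanding and integrating by parts gives
$$\int\mathcal L_k:(R_k-T_k)+\int(R_k-T_k)\Phi_k:(\mathsf m_k-\operatorname{Curl}T_k)=o(\eta_k^2).$$
Write $\operatorname{skew}V_k=\operatorname{Anti}a_k$. By Lemma 2.2(c) and (3.8), the first integral equals
$$\int|\psi_k|^2a_k\cdot\operatorname{Div}\Phi-\frac12\int T_k^T\mathcal L_k:(V_k-I)^T(V_k-I).$$

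Dividing by $\eta_k$ and passing to the limit gives $\int a\cdot\operatorname{Div}\Phi=0$. So $a$ has the form (2.3).

If $\operatorname{Div}\Phi=0$, the linear term vanishes for every $k$, and we may divide by $\eta_k^2$ instead. The limit is the hypothesis of Lemma 2.3. Hence $a=\operatorname{Im}(q_0+q_1x)$.

Let $\psi_k'=\psi_k+\frac12\eta_k(q_0+q_1x)$. Then $(T_{\psi'_k}-T_k)/\eta_k\to A$ uniformly. Thus $\operatorname{exc}(B_\theta)=o(\eta_k)$, which contradicts $\operatorname{exc}(B_\theta)>\kappa\operatorname{exc}(B_1)$. ∎

The next proof uses the absorption device of Simon [22].

**Lemma 4.2.** *There are $\gamma_0>0$ and $C$ such that $\operatorname{osc}(B)\le\gamma_0$ implies $\operatorname{exc}(\frac14B)\le C\varepsilon(B)^{1/2}$.*

*Proof.* We first show that small oscillation passes to smaller balls. Let $\gamma=\gamma(\kappa)$ from Lemma 4.1 be small, and suppose that $\operatorname{osc}(B')\le\gamma$. The optimal field on $\theta B'$ is within $C\gamma$ of a constant. At unit scale its gradient is therefore at most $C\gamma$. For $\theta_1\le\theta$ it follows that
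$$\operatorname{osc}(\theta_1B')\le C\theta_1\gamma+C\theta_1^{-3/2}\big(\kappa\gamma+C_\kappa\varepsilon(B')^{1/2}\big).$$
Fix $\theta_1$ small. For every sufficiently small $\kappa$ there is then $\varepsilon_0>0$ such that $\operatorname{osc}(B')\le\gamma$ and $\varepsilon(B')\le\varepsilon_0$ imply $\operatorname{osc}(\theta_1B')\le\gamma$.

Now let $B=B_1$ and $\varepsilon=\varepsilon(B_1)$. We may assume $\varepsilon\le1$. If $\gamma_0$ is small, then $\operatorname{osc}(B(x,r))\le\gamma$ for $x\in B_{1/2}$ and $\theta_1/2\le r\le1/2$. By induction the same bound holds for $r_*\le r\le1/2$, where $r_*=(\varepsilon/\varepsilon_0)^{2/3}$. For $r<r_*$ we simply have $r\le C_\kappa\varepsilon^{1/2}$. In both cases,
$$r\operatorname{exc}(B(x,\theta r))\le\kappa\,r\operatorname{exc}(B(x,r))+C_\kappa\varepsilon^{1/2}.\tag{4.2}$$

Let
$$M=\sup\{r\operatorname{exc}(B(x,r)):B(x,2r)\subset B_{1/2}\}<\infty .$$
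For a ball in this supremum, (4.1) gives
$$\operatorname{exc}(B(x,r))\le C\sup_{y\in B(x,r)}\operatorname{exc}(B(y,\theta r/2)).$$
The balls $B(y,r/2)$ also belong to the supremum. So (4.2) yields $M\le C\kappa M+C_\kappa\varepsilon^{1/2}$. Choosing $\kappa$ small finishes the proof. ∎

**Lemma 4.3.** *If $\varepsilon(B_2)\to0$ along a sequence $F_k$, then a subsequence of $R_{F_k}$ converges in $L^2(B_2)$ to an element of $\mathcal T$.*

*Proof.* Apply Proposition 3.3 with $T=I$ on small balls. By (2.4), a subsequence converges in $L^2$ to a rotation field $R$. The same estimate shows that $R\in W^{1,2}_{\rm loc}$.

Lemma 4.2 passes to the limit. Thus $R$ coincides with an element of $\mathcal T$ on $\frac14B$ whenever $\operatorname{osc}(B)<\gamma_0$.

Let $\Sigma$ be the relatively closed set of points that have no neighbourhood on which $R$ belongs to $\mathcal T$. At $x\in\Sigma$, Poincaré's inequality gives
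$$r^{-1}\int_{B(x,r)}|\nabla R|^2\ge c\gamma_0^2\quad\text{for all small }r .$$
The standard density theorem then gives $\mathcal H^1(\Sigma)=0$. Hence $B_2\setminus\Sigma$ is connected, and by Lemma 2.2(b) the local representatives of $R$ all coincide. ∎

It remains to deal with elements of $\mathcal T$ that concentrate at a point.

**Proposition 4.4.** *On every ball, $\operatorname{exc}(B)\le C\varepsilon(2B)^{1/2}$.*

*Proof.* Let $0<\tau<1/8$. We claim that there is a ball $D$ of radius $\tau$, with $2D\subset B_2$, such that
$$\operatorname{exc}(B_1)\le C_\tau\varepsilon(B_2)^{1/2}+C\tau^{3/2}\operatorname{exc}(D),\tag{4.3}$$
where $C$ does not depend on $\tau$.

This is trivial unless $\varepsilon(B_2)$ lies below a threshold depending on $\tau$. By Lemma 4.3, we may therefore assume that $R$ is as close as we wish in $L^2(B_2)$ to some $T^0\in\mathcal T$. Let $x_0$ be the point associated with $T^0$ in Lemma 2.2(a).

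- If $|x_0|>9/8$, let $U=B_1$.
- Otherwise let $D=B(x_0,\tau)$ and $U=B_{5/4}\setminus\overline{\frac12D}$.

For a small $s=s(\tau)$, every ball $B(x,s)$ with $x\in U$ satisfies $\operatorname{osc}\le\gamma_0$. Lemma 4.2 and (4.1) give $T\in\mathcal T$ with $\|R-T\|_{L^2(U)}\le C_\tau\varepsilon(B_2)^{1/2}$. This proves (4.3) in the first case.

In the second case let $T'$ be optimal on $D$. By Lemma 2.2(b) and scaling,
$$\|T-T'\|_{L^2(D)}\le C\|T-T'\|_{L^2(D\setminus\frac12D)}$$
with an absolute constant. Therefore
$$\|R-T\|_{L^2(D)}\le C\|R-T'\|_{L^2(D)}+C\|R-T\|_{L^2(U)},$$
and (4.3) follows.

Let $M=\sup\{r\operatorname{exc}(B(x,r)):B(x,2r)\subset B_2\}$. Applying (4.3) to each of these balls gives
$$M\le C_\tau\varepsilon(B_2)^{1/2}+C\tau^{1/2}M .$$
Choosing $\tau$ small proves the proposition. ∎

By mollification, Proposition 4.4 holds for every $F$ that is admissible near $\overline{2B}$.

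### 4.3 Lipschitz domains

*Proof of Theorem 1.2.* A bounded Lipschitz domain satisfies the Boman chain condition [2]. That is, it has a cover by balls $B^j$, and a constant $N=N(\Omega)$, with the following properties.

- We have $3B^j\subset\Omega$ and $\sum_j1_{3B^j}\le N$.
- Each $B^l$ is joined to a fixed ball $B^0$ by a chain of distinct balls.
- Consecutive balls in a chain have comparable radii and share a ball of comparable radius. We write $i\sim j$ for such pairs.
- We have $B^l\subset NB^j$ for every ball $B^j$ in the chain of $B^l$.

Let $T_j$ be optimal on $B^j$, and let $e_j=\operatorname{exc}(B^j)$. For $i\sim j$, Lemma 2.2(b) gives
$$\Big(\frac1{|NB^j|}\int_{NB^j}|T_i-T_j|^{5/2}\Big)^{2/5}\le C(e_i+e_j).$$
Define $H=\sum_j\sum_{i\sim j}|T_i-T_j|\,1_{NB^j}$. Then $|T_l-T_0|\le H$ on $B^l$.

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $0\le f\in L^2(\mathbb R^3)$, Hölder's inequality and the maximal theorem in $L^{6/5}$ give
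$$\int fH\le C\sum_je_j\int_{B^j}\mathcal M(f^{5/3})^{3/5}\le C\Big(\sum_j|B^j|e_j^2\Big)^{1/2}\|f\|_{L^2}.$$
By duality, Proposition 4.4 and the Cauchy–Schwarz inequality,
$$\int_\Omega|R_F-T_0|^2\le C\sum_j|B^j|e_j^2\le C\sum_j|B^j|\,\varepsilon(2B^j)\le C\big(\mathcal E(F)^{1/2}+\mathcal D(F)^{1/3}\big).\qquad∎$$

*Proof of Corollary 1.3.* Choose a ball $B$ centred on $\partial\Omega$ such that the boundary condition holds on $3B\cap\partial\Omega$. Extend $F$ by $I$ and mollify as in the proof of Theorem 1.1. Proposition 4.4 gives $T'\in\mathcal T$ that approximates $R_F$ on $B$ at the required rate.

Let $T$ be the field from Theorem 1.2. At that rate, $T'$ is close to $I$ on $B\setminus\overline\Omega$ and close to $T$ on $B\cap\Omega$. Lemma 2.2(b) now bounds $\|T-I\|_{L^2(\Omega)}$. ∎

## 5 Optimality of the exponents

*Proof of Theorem 1.4.* (a) Let $F_t=\exp(t\operatorname{Anti}a_d)$ with $d\ne0$. Then $\mathcal E(F_t)=0$. By Lemma 2.2(c), $S(F_t)=O(t^2)$, so $\mathcal D(F_t)^{2/3}=O(t^4)$.

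Suppose that $\|F_t-T_{\psi_t}\|_{L^2}=o(t)$ along a sequence $t\to0$. By Lemma 2.2(b) we could normalize $\psi_t=1+O(t)$. Then $\operatorname{Anti}a_d$ would be tangent to $\mathcal T$ at $I$, which is false. So the left-hand side in Theorem 1.2 is at least $ct^2$. This proves (a).

(b), (c) After scaling and translating, we may assume $\overline{B_2}\subset\Omega$. Fix a smooth curve $Q:\mathbb R\to\mathrm{SO}(3)$ that equals some $Q_*\neq I$ on $(-\infty,0]$ and equals $I$ on $[1,\infty)$.

Let $L>0$ and $0<\sigma<\min\{L,1/2\}$. Choose a smooth function $m$ with $1\le m\le L/\sigma$, such that $m=L/\sigma$ on $[1,1+\sigma]$ and $m=1$ outside $[1-\sigma,1+2\sigma]$. With $n=x/|x|$, set
$$F=Q\Big(\frac{|x|-1}{\sigma}\Big)F_0,\qquad F_0=I+\big(m(|x|)-1\big)\,n\otimes n .$$
As $\sigma\to0$, the rotation $R_F$ converges in $L^2$ to the field equal to $Q_*$ in $B_1$ and to $I$ outside. This limit is not in the compact set $\mathcal T$.

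The field $F_0$ is a positive multiple of $D\big(f(|x|)n\big)$, where $tf'(t)/f(t)=m(t)$. Hence $S(F_0)=0$ by (2.2). So $S(F)$ is supported in the shell $1\le|x|\le1+\sigma$.

In this shell $\det F=L/\sigma$, and $d|x|$ has length $\sigma/L$ in the metric $F^TF$. Therefore $|S(F)|\le C/L$ there. Also $|\hat F^{-1}|\le Cm^{1/3}$ everywhere. Consequently,
$$\mathcal E(F)\le CL,\qquad\mathcal D(F)\le CL^{-2},\qquad\int_\Omega|S(\hat F)|^r+\int_\Omega\big(|\hat F^{-1}|^r-3^{r/2}\big)\le C_L\,\sigma^{1-r/3}.$$
For (b) let $L\to0$, and for (c) let $L\to\infty$. In both cases let $\sigma=\sigma(L)$ tend to zero sufficiently fast. ∎
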